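\documentclass[onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newenvironment{proof}{\par{\it Proof:~}}{\hfill$\square$\par\medskip}

\begin{document}
\title{Necessary and sufficient stability conditions for time-delay systems
at an order independent of the Lyapunov matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability of a linear time-delay system can be decided from the sign of
a finite matrix built on its Lyapunov matrix. The known orders of such tests
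grow with the size of the Lyapunov matrix, and are therefore unbounded near
the boundary of the stability region. This paper removes that dependence.
Consider a system of dimension $m$ with any number of pointwise delays, the
largest being $h$, and with coefficients whose norms sum to $r$. We prove
that the Legendre test of Bajodek, Gouaisbaut and Seuret is exact at every
order $n\geq\gamma hr+\frac52\sqrt{mhr}$, where $\gamma=1.1167\ldots$, and
that its negative eigenvalues then count the unstable characteristic roots.
The constant $\gamma$ is optimal, and the second term is optimal up to a
logarithmic factor. The block Toeplitz test made of samples of the Lyapunov
matrix is exact, and gives the same count, with $3mhr$ subintervals.
\end{abstract}

\section{Introduction}

Lyapunov-Krasovskii functionals with a prescribed derivative characterize the
stability of linear time-delay systems, and they are determined by one
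function, the Lyapunov matrix $U$~\cite{Kh}. Egorov and Mondi\'e~\cite{EM14}
showed that stability forces block Toeplitz matrices of samples of $U$ to be
positive definite. Gomez, Egorov and Mondi\'e~\cite{GEM} proved the converse
for an explicit but very large number of samples (see the survey~\cite{MEG}).
Bajodek, Gouaisbaut and Seuret~\cite{BGS} reached much smaller orders by
restricting the functional to Legendre polynomials. Later criteria use
piecewise linear arguments~\cite{A23}, Chebyshev polynomials for neutral
systems~\cite{PBM}, or discretized functionals, with which Alexandrova and
Belov~\cite{ABa,ABb} greatly reduced the size of the Toeplitz test. Most
recently, Aleksandrova~\cite{A26} replaced the large matrix by a family of
small ones, indexed by a grid in the complex plane.

To our knowledge, apart from a criterion for the scalar equation with one
delay~\cite{EM13}, all these results prove sufficiency by bounding an
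approximation error in terms of $U$ or its derivatives. But $U$ blows up at
the boundary of the stability region, and the certified order blows up with
it. This leaves two questions. Does one fixed order describe the stability
region exactly on a whole bounded set of parameters? If so, how large must
that order be?

We answer the first question positively, and the second up to a logarithmic
factor. For the matrix $\bP_n$ of~\cite{BGS}, extended to several delays, the
order $\gamma hr+\frac52\sqrt{mhr}$ is always enough. At this order $\bP_n$
also gives the number of unstable roots. Instead of approximating the operator
$\cP$ of the functional, we show that its \emph{inverse} is positive on the
orthogonal complement of the polynomials. There $\cP^{-1}$ is described by a
spectral factor whose singular values on the imaginary axis, and whose
determinant, are known without any knowledge of $U$.

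Several tools are classical. Lemma~\ref{lem:sign} is an instance of the
inertia theorem for Lyapunov equations (see~\cite{SC}). The function $\Theta$
of Lemma~\ref{lem:allpass} is the usual all-pass completion of an observable
pair~\cite{AG}. Lemma~\ref{lem:inv} is an inversion formula of
Gohberg-Semencul type, as found in the theory of Krein's orthogonal
functions~\cite{EG}. The contribution lies in the a priori bound of
Lemma~\ref{lem:bound}, the orders derived from it, and the lower bounds.

Section~\ref{sec:lyap} introduces the functional and its inertia, and
Section~\ref{sec:inv} studies its inverse. The stability conditions are proved
in Section~\ref{sec:main}. Section~\ref{sec:opt} shows that the Legendre order
is nearly optimal, and Section~\ref{sec:ex} evaluates the orders on examples.

\emph{Notations:} The Euclidean norm and the induced matrix norm are written
$|\cdot|$. Hilbert space and operator norms are written $\|\cdot\|$, and inner
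products are linear in their second argument. The adjugate of $M$ is $\adj M$,
and $M\succ0$ means positive definite. The Laplace transform of $u$ is
$\hat u$, and $M^\#(s)=M(-\bar s)^*$. If $M$ is holomorphic and bounded in
some right half-plane, $\cT_M$ is the causal convolution with transfer
function $M$, acting on $L^2(0,h;\mathbb C^m)$. Thus
$\cT_{M_1M_2}=\cT_{M_1}\cT_{M_2}$ and $\cT_{\e^{-sh}M}=0$. Finally, $\Pi_n$ is
the orthogonal projection of $L^2(0,h;\mathbb C^m)$ onto the polynomials of
degree less than $n$.

\section{Lyapunov characterization of the unstable roots}\label{sec:lyap}

\subsection{System and functional}

Consider the system
\begin{equation}\label{eq:sys}
\dot x(t)=\sum_{j=0}^pA_jx(t-h_j),\qquad 0=h_0<h_1<\dots<h_p=h,
\end{equation}
with $p\geq1$ and $A_j\in\mathbb R^{m\times m}$. Set
\[
r=\sum_{j=0}^p|A_j|,\qquad F(s)=\sum_{j=0}^pA_j\e^{-sh_j},\qquad
\Delta(s)=sI-F(s).
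\]
Let $\Lambda$ be the set of zeros of $\det\Delta$, and let $\nu$ be the number
of zeros with positive real part, counted with multiplicity. For $\re s\geq0$
we have $|F(s)|\leq r$ and $|\e^{-sh}F^\#(s)|\leq r$. In particular, the roots
in this half-plane satisfy $|s|\leq r$.

As in~\cite{BGS}, we assume the \emph{Lyapunov condition}: there is no $s$
such that both $s$ and $-s$ lie in $\Lambda$. Every exponentially stable
system satisfies it. It excludes imaginary roots, so $r>0$, and exponential
stability is equivalent to $\nu=0$. It also ensures~\cite[Ch.~2--3]{Kh} that
there is a unique continuous matrix $U$ with
\[
U'(\tau)=\sum_jU(\tau-h_j)A_j\ \ (\tau>0),\qquad U(-\tau)=U^\top(\tau),\qquad
\sum_j\big(U(-h_j)A_j+A_j^\top U(h_j)\big)=-I .
\]

The state space is $X=\mathbb C^m\times L^2(-h,0;\mathbb C^m)$. A state
$z=(\xi,\varphi)$ defines the solution with $x(0)=\xi$ and $x=\varphi$ on
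$[-h,0)$. Its \emph{output} is $y(t)=x(t-h)$ for $t\geq0$, with $y(t)=0$ for
$t<0$. We use the following standard facts~\cite{CZ,DGVW}. The solutions form
a strongly continuous semigroup $T(t)$ on $X$. Its generator $\cA$ has domain
$\{(\varphi(0),\varphi):\varphi\in H^1\}$ and spectrum $\Lambda$. There is an
invariant splitting $X=X_u\oplus X_s$ with $\dim X_u=\nu$, such that $T(t)$
decays exponentially on $X_s$, while the solutions issued from $X_u$ are
exponential polynomials that decay as $t\to-\infty$.

The functional is
\begin{align}
V(z)=\langle z,\cP z\rangle={}&\xi^*U(0)\xi
+2\re\sum_j\int_{-h_j}^0\xi^*U^\top(h_j+\tau)A_j\varphi(\tau)\dd\tau
+\|\varphi\|^2\notag\\
&+\sum_{j,k}\int_{-h_j}^0\int_{-h_k}^0\varphi(\tau_1)^*A_j^\top
U(\tau_1+h_j-\tau_2-h_k)A_k\varphi(\tau_2)\dd\tau_2\dd\tau_1 .\label{eq:V}
\end{align}
The operator $\cP$ is self-adjoint and $\cP-I$ is compact. Without the term
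$\|\varphi\|^2$, the derivative of~\eqref{eq:V} along solutions is
$-|x(t)|^2$~\cite[Ch.~2--3]{Kh}. Hence, by density,
\begin{equation}\label{eq:dV}
V(T(t)z)=V(z)-\int_0^t|y(\tau)|^2\dd\tau,\qquad z\in X,\ t\geq0 .
\end{equation}
Put $Cz=\varphi(-h)$ on the domain of $\cA$. Differentiating and
polarizing~\eqref{eq:dV} gives, on this domain,
\begin{equation}\label{eq:lyap}
\langle\cA z_1,\cP z_2\rangle+\langle z_1,\cP\cA z_2\rangle=-(Cz_1)^*Cz_2 .
\end{equation}

For $s\notin\Lambda$, let $R_s=(s-\cA)^{-1}$ and $O_s=CR_s$. The operator
$O_s$ is bounded, and $O_sz=\hat y(s)$ for large $\re s$. Since $y$
solves~\eqref{eq:sys} for $t>h$, an integration by parts yields
\begin{equation}\label{eq:L}
\Delta(s)O_sz=L_sz:=\e^{-sh}\xi
+\int_0^h\e^{-st}\Big(sy(t)-\sum_jA_jy(t-h_j)\Big)\dd t .
\end{equation}
The map $s\mapsto L_s$ is entire, and $\|L_s\|$ is at most a constant times
$(1+|s|)\max(1,\e^{-h\re s})$. With $B\xi=(\xi,0)$, we get
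$O_sB=\e^{-sh}\Delta(s)^{-1}$.

\subsection{Inertia of the functional and of its restrictions}

\begin{lemma}\label{lem:sign}
The form $V$ is positive definite on $X_s$ and negative definite on $X_u$. The
operator $\cP$ has a bounded inverse, denoted $Y$.
\end{lemma}

\begin{lemma}\label{lem:restr}
Let $E\subset X$ be a finite-dimensional subspace, and let $\bP$ be the matrix
of $V$ in a basis of $E$.
\begin{enumerate}
\item[(i)] If $\langle w,Yw\rangle>0$ for every nonzero $w\in E^\perp$, then
$\bP$ is nonsingular and has exactly $\nu$ negative eigenvalues.
\item[(ii)] If $\nu=1$ and $\langle w,Yw\rangle<0$ for some $w\in E^\perp$,
then $\bP\succ0$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:inertia} for both lemmas.
\end{proof}

\section{Preliminaries on the inverse of the functional}\label{sec:inv}

\subsection{An all-pass function}

Since $0\notin\Lambda$, we may set $R=R_0$, $O=O_0$ and $g=YO^*$. For
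$s\notin\Lambda$, let $J_s=I-sR_s$. The resolvent identity gives
$J_s=(I+sR)^{-1}$ and $O_s=OJ_s$. Define three $m\times m$ matrix functions,
holomorphic outside $\Lambda$:
\[
\Theta(s)=I-sO_sg,\qquad N(s)=B^*\cP J_sg,\qquad G(s)=\e^{-sh}F^\#(s)N(s).
\]

\begin{lemma}\label{lem:allpass}
For $s,\lambda\notin\Lambda$,
\begin{gather}
I-\Theta(s)\Theta(\lambda)^*=(s+\bar\lambda)\,O_sYO_\lambda^*,\label{eq:ker}\\
\Theta(s)=\e^{-sh}\Delta^\#(s)N(s)=-s\e^{-sh}N(s)-G(s).\label{eq:fact}
\end{gather}
In particular $\Theta\Theta^\#=I$, and $\Theta$ is unitary on the imaginary
axis.
\end{lemma}

\begin{proof}
As $\cA R=-I$, identity~\eqref{eq:lyap} reads $\cP R+R^*\cP=O^*O$.
Equivalently, $RY+YR^*=gg^*$. Therefore
\[
I-\Theta(s)\Theta(\lambda)^*=O_s\big[sY(I+\bar\lambda R^*)
+\bar\lambda(I+sR)Y-s\bar\lambda(RY+YR^*)\big]O_\lambda^* .
\]
The bracket equals $(s+\bar\lambda)Y$, which proves~\eqref{eq:ker}. Next,
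\[
O^*\Theta(s)=\big[\cP(I+sR)-s(\cP R+R^*\cP)\big]J_sg=(I-sR^*)\cP J_sg .
\]
If $-\bar s\notin\Lambda$, this means $O_{-\bar s}^*\Theta(s)=\cP J_sg$.
Applying $B^*$ gives $\e^{sh}\Delta^\#(s)^{-1}\Theta(s)=N(s)$.
Then~\eqref{eq:fact} holds for all $s\notin\Lambda$ by continuity. The last
claim is~\eqref{eq:ker} with $\lambda=-\bar s$.
\end{proof}

\subsection{A bound free of the Lyapunov matrix}

Although $N$ is defined through $\cP$ and $\cP^{-1}$, its size is controlled
by $m$ and $r$ alone.

\begin{lemma}\label{lem:bound}
The product $\det N\cdot\det\Delta$ is a constant of modulus one. Moreover,
for real $\omega$ with $|\omega|>r$, and for $\re s\geq0$ with $|s|>r$,
\begin{equation}\label{eq:N}
|N(i\omega)|\leq\frac1{|\omega|-r},\qquad
|N(s)|\leq\sqrt\e\,\frac{(|s|+r)^{m-1}}{(|s|-r)^m},\qquad
|G(s)|\leq r|N(s)| .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{eq:fact}, because $\Theta(i\omega)$ is
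unitary. The third follows from the definition of $G$.

By~\eqref{eq:L}, the function $\Delta\Theta=\Delta-sL_sg$ is entire. Hence
$D=\e^{-sh}(\Delta\Theta)^\#$ is entire, and $|D(s)|$ is at most a constant
times $(1+|s|)^2\max(1,\e^{-h\re s})$. Lemma~\ref{lem:allpass} gives
\begin{equation}\label{eq:D}
DN=I\ \text{ outside }\Lambda,\qquad D^\#D=\Delta\Delta^\#.
\end{equation}
So $\det D$ has no zero outside $\Lambda$. If $s\in\Lambda$, then
$-\bar s\notin\Lambda$ by the Lyapunov condition, and thus $\det D^\#$ and
$\det\Delta^\#$ do not vanish at $s$. It follows that
$\det D/\det\Delta=\det\Delta^\#/\det D^\#$ is entire and has no zero. By
Hadamard's theorem it equals $c\,\e^{\kappa s}$. Its modulus is one on the
imaginary axis, so $|c|=1$ and $\kappa$ is real. As $s\to+\infty$ along the
reals, $\det\Delta\sim s^m$, $D$ grows at most polynomially, and $N=D^{-1}$ is
bounded because $J_s$ is. Hence $\kappa=0$. This proves the first claim and
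gives
\begin{equation}\label{eq:adj}
|N|=|\adj D|\,/\,|\det\Delta| .
\end{equation}

The second bound is now clear for $m=1$, so let $m\geq2$. Put
$f=\frac1m\tr F$ and $q(s)=s-f(s)+2r$. For $\re s\geq0$ we have $|f|\leq r$
and $\re q\geq r$. On the imaginary axis,
\[
\tfrac1m\tr\Delta\Delta^*\leq|s-f|^2+r^2-|f|^2
\leq|s-f|^2+|2r-f|^2-|f|^2=|q|^2 .
\]
On this axis $D$ and $\Delta$ have the same singular values, by~\eqref{eq:D},
and $|\adj D|$ is the product of the $m-1$ largest. The inequality of
arithmetic and geometric means gives
\[
|\adj D|^2\leq\Big(\frac m{m-1}|q|^2\Big)^{m-1}\leq\e\,|q|^{2(m-1)} .
\]
The function $q^{1-m}\adj D$ is holomorphic with polynomial growth in
$\re s\geq0$. By the Phragm\'en-Lindel\"of principle,
$|\adj D|\leq\sqrt\e\,|q|^{m-1}$ in this whole half-plane.

Now fix $s$ with $\re s\geq0$ and $|s|>r$. Let $a_1,\dots,a_m$ be the
distances from $s$ to the eigenvalues of $F(s)$, and let $\bar a$ be their
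mean. Then $|q|\leq\bar a+2r$ and $|\det\Delta|=\prod_ja_j$. By~\eqref{eq:adj},
\[
|N(s)|\leq\sqrt\e\,\frac{(\bar a+2r)^{m-1}}{a_1\cdots a_m},\qquad
a_j\in\big[\,|s|-r,\ |s|+r\,\big].
\]
On this box $a_j\leq\bar a+2r$, so the right-hand side decreases in each
$a_j$. Taking all $a_j$ equal to $|s|-r$ ends the proof.
\end{proof}

\subsection{Inversion formula}

\begin{lemma}\label{lem:inv}
Let $\psi\in L^2(0,h;\mathbb C^m)$ and $w=(0,\psi(\cdot+h))\in X$. Then
\[
\langle w,Yw\rangle=\|\psi\|^2-\|\cT_G^*\psi\|^2 .
\]
\end{lemma}

\begin{proof}
Take $\alpha_0$ larger than $r$ and than the growth bound of $T(t)$. Let
$H_\pm$ be the spaces of functions $u$ with
$\e^{\pm\alpha_0t}u\in L^2(0,\infty;\mathbb C^m)$. They are dual to each other
for the $L^2$ pairing. The output map $\mathcal O:z\mapsto y$ is bounded from
$X$ to $H_-$. By~\eqref{eq:fact} and~\eqref{eq:N}, the functions $sN$, $G$ and
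$\Theta$ are bounded in $\re s>\alpha_0$. So the causal convolution
$\mathcal S$ with transfer function $\Theta$ is bounded on $H_-$. The adjoints
$\mathcal O':H_+\to X$ and $\mathcal S':H_+\to H_+$ satisfy, for
$\re\lambda>\alpha_0$,
\[
\mathcal O'(\e^{-\bar\lambda t}\xi)=O_\lambda^*\xi,\qquad
\mathcal S'(\e^{-\bar\lambda t}\xi)=\e^{-\bar\lambda t}\Theta(\lambda)^*\xi .
\]
After division by $s+\bar\lambda$, identity~\eqref{eq:ker} states that
\[
\langle\mathcal O'\psi,Y\mathcal O'\psi\rangle
=\|\psi\|_{L^2}^2-\|\mathcal S'\psi\|_{L^2}^2
\]
for every linear combination $\psi$ of these exponentials. Such combinations
are dense in $H_+$, so the identity holds on $H_+$. Let $\psi$ be supported in
$[0,h]$. Then $\mathcal O'\psi=w$, since $y=\varphi(\cdot-h)$ on $[0,h)$. By
causality $\mathcal S'\psi=\cT_\Theta^*\psi$, and $\cT_\Theta=-\cT_G$
by~\eqref{eq:fact}.
\end{proof}

\section{Necessary and sufficient stability conditions of uniform order}
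\label{sec:main}

\subsection{Restriction of the functional to polynomials}

Let $X_n$ be the space of states $(\xi,\varphi)$ in which $\varphi$ is a
polynomial of degree less than $n$. Let $l_k$ be the Legendre polynomials on
$[-h,0]$, with $l_k(0)=1$. Define the real symmetric matrix $\bP_n$, of size
$m(n+1)$, by
\[
V\Big(\xi,\sum_{k<n}l_k\Phi_k\Big)=
\begin{bmatrix}\xi\\ \Phi\end{bmatrix}^*\bP_n
\begin{bmatrix}\xi\\ \Phi\end{bmatrix},
\]
where $\Phi$ stacks $\Phi_0,\dots,\Phi_{n-1}\in\mathbb C^m$. For $p=1$ this is
exactly the matrix tested in~\cite[Th.~1]{BGS}. Set
\begin{equation}\label{eq:nstar}
\gamma=\min_{\beta>0}\frac{1+\cosh\beta}{2\beta}=1.1167\ldots,\qquad
n^\ast=\Big\lceil\gamma hr+\tfrac52\sqrt{mhr}\,\Big\rceil .
\end{equation}
The minimum is reached at $\beta_*=1.5434\ldots$, and $2\gamma=\sinh\beta_*$.

\subsection{Estimate of the Legendre remainder}

For $\rho>r$, let $\Gamma_\rho$ be the imaginary axis, oriented upwards, with
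the segment $[-i\rho,i\rho]$ replaced by the right half of the circle
$|s|=\rho$. If $u$ is smooth with compact support in $(0,h)$, then $\hat u$
decays rapidly in $\re s\geq0$. By~\eqref{eq:N} and Cauchy's theorem, for
$M=G$ or $M=\Delta G$,
\begin{equation}\label{eq:contour}
(\cT_Mu)(t)=\frac1{2\pi i}\int_{\Gamma_\rho}\e^{st}M(s)\hat u(s)\dd s .
\end{equation}

\begin{lemma}\label{lem:rem}
If $n\geq n^\ast$, then $\|(I-\Pi_n)\cT_G\|<1$.
\end{lemma}

\begin{proof}
Only the bounds on $G$ given by~\eqref{eq:N} are used, so we may rescale time
and assume $h=2$. Put $d=\sqrt{mr/2}$, $\rho=r+d$ and $v=r/d$. Then
\[
n\geq2\gamma r+5d,\qquad v\leq mv=2d,\qquad \rho=d(1+v).
\]

We first bound $\epsilon_n(s)$, the $L^2(0,2)$ distance from $\e^{st}$ to the
polynomials of degree less than $n$, by Bernstein's ellipse argument. Write
$t=1+\cos\theta$ and $\e^{st}=\sum_kc_k\e^{ik\theta}$, with $c_{-k}=c_k$.
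Truncating to $|k|<n$ gives, for every $\beta>0$,
\[
\epsilon_n(s)^2\leq2\pi\sum_{k\geq n}|c_k|^2
\leq2\pi\e^{-2n\beta}\max_\theta\big|\e^{s(1+\cos(\theta-i\beta))}\big|^2 ,
\]
where the second step is Parseval's identity on the line $\theta-i\beta$. Thus
\begin{equation}\label{eq:eps}
\epsilon_n(s)\leq\sqrt{2\pi}\,\e^{\re s+|s|\cosh\beta-n\beta},\qquad
\epsilon_n(i\omega)\leq\sqrt{2\pi}\,\e^{|\omega|\sinh\beta-n\beta}.
\end{equation}

Take $u$ as in~\eqref{eq:contour}, with $\|u\|=1$. Split $\Gamma_\rho$ into
the half-circle, the part $\rho\leq|\omega|\leq2\rho$ of the axis, and the
part $|\omega|\geq2\rho$. Let $I_1,I_2,I_3$ be the norms of their
contributions to $(I-\Pi_n)\cT_Gu$.

On the half-circle, \eqref{eq:N} gives
$|G|\leq\sqrt\e\,v(1+2v)^{m-1}\leq\sqrt\e\,v\,\e^{4d-2v}$. The Cauchy-Schwarz
inequality gives
\[
\e^{2\re s}|\hat u(s)|^2\leq\frac{\sinh(2\re s)}{\re s}
\leq\frac{\e^{2\rho}}{2\rho}.
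\]
We use~\eqref{eq:eps} with $\beta=\beta_*$. Since $\beta_*(5-2\gamma)>4.269$
and $\sqrt d\,\e^{-0.269d}\leq(0.538\,\e)^{-1/2}$,
\[
I_1\leq\frac{\sqrt{\pi\e\rho}}2\,v\,\e^{4d-2v+\beta_*(2\gamma\rho-n)}
\leq\frac{\sqrt{\pi\e d}}2\,\e^{-0.269d}\,v\sqrt{1+v}\,\e^{-2v}
\leq1.21\,v\Big(1+\frac v2\Big)\e^{-2v}.
\]

On the second part, $|G|\leq v$. We use~\eqref{eq:eps} with $\beta=0.8$, for
which $\sinh\beta=0.8881\ldots<\gamma\beta$. The Cauchy-Schwarz inequality and
Plancherel's theorem give
\[
I_2\leq\frac{v\,\e^{2\rho\sinh\beta-n\beta}}{\sqrt{\sinh\beta}}
\leq1.062\,v\,\e^{-2.22d}\leq1.062\,v\,\e^{-1.11v}.
\]
On the third part, Plancherel's theorem gives $I_3\leq r/(2\rho-r)=v/(v+2)$.

It remains to add the three terms. From $v^k\e^{-2v}\leq(k/(2\e))^k$,
\[
(1+v/2)I_1\leq1.21\,(v+v^2+v^3/4)\,\e^{-2v}<0.44 .
\]
The function $(v+v^2/2)\e^{-1.11v}$ is largest at the positive root
$v=1.2468\ldots$ of $0.555v^2+0.11v=1$, where it is less than $0.51$. So
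$(1+v/2)I_2<0.55$. Altogether $I_1+I_2+I_3\leq(v+1.98)/(v+2)<1$. This bound
does not depend on $u$, and the functions $u$ considered are dense in the unit
sphere.
\end{proof}

\subsection{Legendre stability test}

\begin{theorem}\label{thm:main}
Assume the Lyapunov condition, and let $n\geq\gamma hr+\frac52\sqrt{mhr}$.
Then $\bP_n$ is nonsingular, and its number of negative eigenvalues equals the
number $\nu$ of characteristic roots with positive real part. In particular,
system~\eqref{eq:sys} is exponentially stable if and only if
$\bP_{n^\ast}\succ0$.
\end{theorem}

\begin{proof}
A nonzero $w\in X_n^\perp$ has the form $(0,\psi(\cdot+h))$ with $\psi\neq0$
and $\Pi_n\psi=0$. Lemmas~\ref{lem:inv} and~\ref{lem:rem} give
\[
\langle w,Yw\rangle=\|\psi\|^2-\|\cT_G^*(I-\Pi_n)\psi\|^2>0 .
\]
Lemma~\ref{lem:restr}(i) concludes.
\end{proof}

The outer estimates of the stability region constructed in~\cite{BGS}
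therefore become exact after finitely many steps.

\begin{corol}\label{cor:region}
Consider any family of systems~\eqref{eq:sys} on which $m$ and $hr$ are
bounded, and let $n$ be the largest value of $n^\ast$ on the family. Its
exponentially stable members are exactly those which satisfy the Lyapunov
condition and $\bP_n\succ0$.
\end{corol}

\begin{proof}
Exponential stability implies the Lyapunov condition, and
Theorem~\ref{thm:main} applies to each member satisfying this condition.
\end{proof}

\subsection{Pointwise stability test}

The same lemmas apply to the test of~\cite{EM14,GEM}, which needs no integral
of $U$.

\begin{theorem}\label{thm:point}
Assume the Lyapunov condition. Let $0=t_0<\dots<t_n=h$ be nodes whose largest
gap $\delta$ satisfies $(7m+2)\,r\delta<\pi$. Then
$\mathbf K=[U(t_k-t_j)]_{j,k=0}^n$ is nonsingular and has exactly $\nu$
negative eigenvalues. In particular, system~\eqref{eq:sys} is exponentially
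stable if and only if $\mathbf K\succ0$. For equally spaced nodes, $n\geq3mhr$
is enough.
\end{theorem}

\begin{proof}
Let $K$ be the fundamental matrix, so that $\hat K=\Delta^{-1}$, $K(0)=I$ and
$K(t)=0$ for $t<0$. Following~\cite{EM14}, let $E$ be spanned by the columns
of $T(t_k)B=(K(t_k),K(t_k+\cdot))$, $0\leq k\leq n$. These columns are
independent, because $K(t_k+\cdot)$ vanishes to the left of $-t_k$ and starts
from $I$. The Cauchy formula for $U$~\cite[Lemma~4]{EM14} states that, for
$t\geq0$,
\[
U(t)=U(0)K(t)+\sum_j\int_{-h_j}^0U^\top(h_j+\tau)A_jK(t+\tau)\dd\tau ,
\]
that is, $U(t)=B^*\cP T(t)B$. The output of $B\xi$ vanishes on $[0,h)$.
Polarizing~\eqref{eq:dV} thus gives, for $j\leq k$,
\[
(T(t_j)B)^*\cP T(t_k)B=B^*\cP T(t_k-t_j)B=U(t_k-t_j).
\]
So $\mathbf K$ is the matrix of $V$ on $E$.

Let $w\in E^\perp$ be nonzero. Orthogonality to the columns of $B$ gives
$w=(0,\psi(\cdot+h))$. Put
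\[
\eta(t)=(\cT_{\Delta^{-1}}^*\psi)(t)=\int_t^hK^\top(\tau-t)\psi(\tau)\dd\tau .
\]
Then $\eta(h-t_k)=(T(t_k)B)^*w=0$ for every $k$. From
$s\Delta^{-1}=I+\Delta^{-1}F$ we get $-\eta'=\psi+\cT_F^*\eta$, and so
$\eta\neq0$. Wirtinger's inequality between consecutive nodes gives
$\|\eta'\|\geq\frac\pi\delta\|\eta\|$. Since $\|\cT_F\|\leq r$,
\[
\|\psi\|\geq(\pi/\delta-r)\|\eta\|>(7m+1)\,r\|\eta\| .
\]
Moreover $\cT_G^*\psi=\cT_{\Delta G}^*\eta$. By Lemmas~\ref{lem:inv}
and~\ref{lem:restr}(i), it suffices to prove
\begin{equation}\label{eq:DG}
\|\cT_{\Delta G}\|\leq(7m+1)\,r .
\end{equation}

Take $\rho=2mr$, and let $u_1,u_2$ be smooth functions of unit norm with
compact support in $(0,h)$. By~\eqref{eq:contour},
\[
\langle u_1,\cT_{\Delta G}u_2\rangle
=\frac1{2\pi i}\int_{\Gamma_\rho}\hat u_1^\#\,\Delta G\,\hat u_2\dd s .
\]
On the half-circle, write $\Delta G=-\Delta\Theta-s\e^{-sh}\Delta N$. The
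function $\Delta\Theta$ is entire, so its integral can be moved to
$[-i\rho,i\rho]$, where $|\Delta\Theta|\leq\rho+r$. On the rest of the axis,
$|\Delta G|\leq r(\rho+r)/(\rho-r)\leq\rho+r$. By Plancherel's theorem, the
whole axis contributes at most $(2m+1)r$.

For the remaining term, \eqref{eq:N} gives on the half-circle
\[
|s\Delta N|\leq\sqrt\e\,\rho\Big(\frac{2m+1}{2m-1}\Big)^m
\leq3\sqrt\e\,\rho\leq10\,mr .
\]
Both $\hat u_2$ and $\e^{-sh}\hat u_1^\#$ are Laplace transforms of functions
of unit norm in $L^2(0,\infty)$. The Fej\'er-Riesz
inequality~\cite[Th.~3.13]{Du} states that
$\int_{-1}^1|\phi(x)|^2\dd x\leq\frac12\int_0^{2\pi}|\phi(\e^{i\theta})|^2\dd\theta$
for $\phi$ in the Hardy space $H^2$ of the disc. Let $\chi$ be a M\"obius map
of the disc onto the right half-plane which sends $(-1,1)$ to the half-circle.
Taking for $\phi$ the entries of $(\hat u\circ\chi)\sqrt{\chi'}$ shows that
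the integral of $|\hat u|^2$ over the half-circle is at most $\pi\|u\|^2$. So
the remaining term is at most $\frac1{2\pi}\cdot10mr\cdot\pi=5mr$, which
proves~\eqref{eq:DG}. The last claim holds because $7m+2<3\pi m$.
\end{proof}

\section{Optimality issues}\label{sec:opt}

Both terms of~\eqref{eq:nstar} are needed, even with a single delay. In the
two statements below the Legendre test itself gives the wrong answer. They
therefore constrain every estimate of its order, including those which
use~$U$.

\begin{prop}\label{prop:gamma}
For every prescribed value $hr\geq16$, there is an unstable scalar system with
one delay which satisfies the Lyapunov condition, and for which $\bP_n\succ0$
whenever $1\leq n\leq\gamma hr-4\log(hr)-5$.
\end{prop}

\begin{prop}\label{prop:dim}
There are absolute constants $c_0,C_0>0$ with the following property. For
every prescribed value $hr\geq51$ and every $m\geq C_0hr$, there is an
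unstable system of dimension $m$ with one delay which satisfies the Lyapunov
condition, and for which $\bP_n\succ0$ whenever
$n\leq c_0\sqrt{mhr}\,/\log\frac m{hr}$.
\end{prop}

\begin{proof}
See Appendices~\ref{app:gamma} and~\ref{app:dim}.
\end{proof}

Taking $m$ uncoupled copies of the first example shows that, for each fixed
$m$, the smallest order valid for all systems is $(\gamma+o(1))hr$ as
$hr\to\infty$. The second example shows that no order depending on $hr$ alone
exists, and that the exponent $\frac12$ of $m$ cannot be lowered.

\section{Application to examples}\label{sec:ex}

We take the two single-delay systems studied in~\cite{BGS}.

\begin{example}\label{ex1}
$A_0=1$ and $A_1=-2$, so that $m=1$ and $r=3$.
\end{example}

\begin{example}\label{ex2}
$A_0=\left[\begin{smallmatrix}0&0&1&0\\0&0&0&1\\-20&10&0&0\\5&-15&0&-0.25
\end{smallmatrix}\right]$, and the only nonzero entry of $A_1$ is $10$, in
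position $(3,1)$. Here $m=4$ and $r\simeq35.58$.
\end{example}

\begin{table}[!h]
\centering
\caption{Orders at which the tests are guaranteed to be exact.}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
& & \multicolumn{2}{c|}{Legendre test} & \multicolumn{2}{c|}{Pointwise test}\\
Example & Delay $h$ & \cite{BGS} & Theorem~\ref{thm:main}
& quoted in \cite{BGS} & Theorem~\ref{thm:point}\\
\hline
\ref{ex1} & $0.1$ & $4$ & $2$ & $36$ & $1$\\
\ref{ex1} & $0.604$, $0.605$ & $13$ & $6$ & $\simeq10^8$ & $6$\\
\ref{ex1} & $2$ & $24$ & $13$ & $\simeq10^{12}$ & $18$\\
\ref{ex2} & $0.552$, $0.553$ & $65$ & $45$ & -- & $188$\\
\hline
\end{tabular}
\end{table}

The new entries of Table~\ref{tab} are the values of~\eqref{eq:nstar} and of
the least integer above $(7m+2)hr/\pi$. The main gain is uniformity. In
Example~\ref{ex1}, the order of~\cite{BGS} tends to infinity as $h$ increases
to the critical delay $\pi/(3\sqrt3)\simeq0.6046$. In contrast, $\bP_6$ gives
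the exact answer for every $h\leq0.7$ at which the Lyapunov condition holds.

Our orders are worst-case bounds for given $m$ and $hr$. For a particular
system with a moderate Lyapunov matrix, an estimate that uses $U$, such as
those of~\cite{BGS,ABa,ABb}, can be smaller. The matrices tested are the same,
so the smaller order can always be used.

\section{Conclusions and perspectives}

The Legendre and pointwise tests become exact at orders that depend only on
$m$ and $hr$, and they then count the unstable roots. For the Legendre test,
the leading constant is optimal and the dependence on the dimension is
determined up to a logarithm. We have not closed this logarithmic gap, and we
do not claim that the order in Theorem~\ref{thm:point} is optimal. An
extension to neutral systems would need a substitute for
Lemma~\ref{lem:bound}, whose proof uses the boundedness of $\Delta(s)-sI$ in
the right half-plane.

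\appendices

\section{Proofs of Lemmas~\ref{lem:sign} and~\ref{lem:restr}}
\label{app:inertia}

\emph{Lemma~\ref{lem:sign}.} Let $t\to\infty$ in~\eqref{eq:dV}, applied to
$z\in X_s$, or to $T(-t)z$ with $z\in X_u$. This gives
\[
V(z)=\int_{-h}^\infty|x|^2\dd t\ \text{ on }X_s,\qquad
V(z)=-\int_{-\infty}^{-h}|x|^2\dd t\ \text{ on }X_u .
\]
Both integrals are positive for $z\neq0$, since $x$ is continuous for $t\geq0$
in the first case and analytic in the second. If $\cP(z_u+z_s)=0$ with
$z_u\in X_u$ and $z_s\in X_s$, then
$0=\re\langle z_s-z_u,\cP(z_u+z_s)\rangle=V(z_s)-V(z_u)$, so $z_u=z_s=0$. As
$\cP-I$ is compact, $\cP$ has a bounded inverse.\hfill$\square$

\emph{Lemma~\ref{lem:restr}.} The space $Z=Y(E^\perp)$ is orthogonal to $E$
for the form $V$, has codimension $\dim E$, and satisfies
$V(Yw)=\langle w,Yw\rangle$.

In case (i), $V$ is positive definite on $Z$ and vanishes on $E\cap Z$, so
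$X=E\oplus Z$. A null vector of $\bP$ would thus give a null vector of $\cP$.
Projecting on $E$ along $Z$ does not increase $V$, so it maps $X_u$
injectively onto a negative definite subspace of $E$. No negative definite
subspace has dimension above $\nu$, since it would meet $X_s$ nontrivially.

In case (ii), suppose that $V(z)\leq0$ for some nonzero $z\in E$. Then $z$ and
$Yw$ span a plane on which $V\leq0$. This plane contains a nonzero vector of
the hyperplane $X_s$, which contradicts Lemma~\ref{lem:sign}.\hfill$\square$

\section{Proof of Proposition~\ref{prop:gamma}}\label{app:gamma}

Take $h=2$ and $\dot x(t)=ax(t)+x(t-2)$, with $a=r-1\geq7$. A root with
$\re s\geq0$ satisfies $|s-a|\leq1$. By Rouch\'e's theorem on $|s-a|=2$ there
is exactly one such root $s_0$, and it is real. Since $\Delta(-s_0)<0$, the
Lyapunov condition holds and $\nu=1$. By Lemmas~\ref{lem:inv}
and~\ref{lem:restr}(ii), it suffices to show that $\|(I-\Pi_n)\cT_G\|>1$.

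Lemma~\ref{lem:bound} gives $N=c/\Delta$ with $|c|=1$. Discarding the terms
that contain the factor $\e^{-2s}$, we get $\cT_G=c\,\cT_{1/(s-a)}$. This
operator maps the unit vector $u=1/\sqrt2$ to $c(\e^{at}-1)/(a\sqrt2)$.
Computing the coefficient of this function on the normalized Legendre
polynomial of degree $n\geq1$ by Rodrigues' formula, we find
\[
\|(I-\Pi_n)\cT_G\|\geq\frac{\sqrt{n+1/2}}{a\sqrt2}\,\frac{a^n}{2^nn!}
\int_{-1}^1(1-x^2)^n\e^{a(1+x)}\dd x .
\]
The number $x_*=\e^{-\beta_*}>1/7$ satisfies $1-x_*^2=4\gamma x_*$ and
$1+x_*=2\gamma(\beta_*-1)$. Restrict the integral to $[x_*-1/a,x_*]$. The
hypothesis on $n$ gives $2\gamma a-n\geq4\log a+5$, and in particular
$n!\leq\e\sqrt n\,(n/\e)^n\leq\e\sqrt n\,(2\gamma a/\e)^n$. Since
$\beta_*-1>\frac12$, we obtain
\[
\|(I-\Pi_n)\cT_G\|\geq\frac{\e^{(\beta_*-1)(2\gamma a-n)}}{\sqrt2\,\e^2a^2}
\geq\sqrt{\e/2}>1 .
\]
\hfill$\square$

\section{Proof of Proposition~\ref{prop:dim}}\label{app:dim}

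Take $h=1$, $a=r/51\geq1$, $b=17a$, $\alpha=34a$, and the chain
\[
\dot x_1(t)=\alpha x_1(t),\qquad
\dot x_k(t)=-ax_k(t)+bx_{k-1}(t-1),\quad 2\leq k\leq m .
\]
Its roots are $\alpha$, which is simple, and $-a$. So the Lyapunov condition
holds, $\nu=1$ and $X_s=\{\xi_1=0\}$. The space $X_u$ is spanned by the state
$z_u$ of the solution
$x_k(t)=\big(b\e^{-\alpha}/(\alpha+a)\big)^{k-1}\e^{\alpha t}$.

Put $\sigma=\sqrt{ma}$. Below, $c_1,c_2,c_3$ are positive absolute constants,
and $m/a$ exceeds a large absolute constant. Thus $\sigma$ and $\sigma/a$ are
large. Since $z_u\notin X_n$, every nonzero element of $X_n$ is a multiple of
some $\lambda z_u+z\in X_n$, with $z=(\xi,\varphi)\in X_s$ and
$V(z)=\|y\|^2=1$. We show that $\lambda$ is too small to change the sign of
$V$. Note that $\|\varphi\|\leq1$ and
$|\xi|\leq\int_0^1(|x|+|\dot x|)\dd t\leq1+r$.

\emph{Step 1: the cross term.} Apply~\eqref{eq:lyap} with $z_1=z_u$, and with
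$z_2=z_u$ or $z_2=R_{-\alpha}z$. This gives
$|V(z_u)|=|Cz_u|^2/(2\alpha)\leq1$ and
\[
\langle z_u,\cP z\rangle=(Cz_u)^*\Delta(-\alpha)^{-1}L_{-\alpha}z .
\]
The $k$th entry of $Cz_u$ is at most $2^{1-k}\e^{-\alpha k}$. The matrix
$\Delta(-\alpha)^{-1}$ is lower triangular, and its $(k,j)$ entry has modulus
at most $\e^{\alpha(k-j)}$. So the row $(Cz_u)^*\Delta(-\alpha)^{-1}$ has norm
at most $4$. Also $|L_{-\alpha}z|\leq\e^\alpha(1+r+2\alpha)\leq\e^{2\alpha}/4$.
Hence
\begin{equation}\label{eq:cross}
V(\lambda z_u+z)\geq1-2\e^{2\alpha}|\lambda|-|\lambda|^2 .
\end{equation}

\emph{Step 2: a Laplace transform of $\varphi_1$ is small.} Let
$f_k(s)=\int_0^1\e^{st}\varphi_k(-t)\dd t$ and $w(s)=(s+a)\e^s/b$. The rows
of~\eqref{eq:L} read $\e^s\hat y_1=f_1$ and
$w\e^s\hat y_k=\e^s\hat y_{k-1}+wf_k+\e^s\xi_k/b$. So the entire function
\[
H=f_1+\sum_{k=2}^mw^{k-2}\big(wf_k+\e^s\xi_k/b\big)
\]
equals $w^{m-1}\e^s\hat y_m$ for $\re s>0$. When $\re s\leq1$ and
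$|w|\leq\frac12$, we thus have
\[
|H|\leq c_1,\qquad |H-f_1|\leq c_1\big(|w|+\e^{\re s}\big),
\]
and also $|H|\leq c_12^{-m}$ if in addition $\re s\geq\frac12$.

For $\re\zeta\geq0$, let $s(\zeta)=1-a\zeta-\log(1+\zeta)$. Then
$|\e^{s(\zeta)}|\leq\e/|1+\zeta|$ and $|s(\zeta)+a|\leq3a|1+\zeta|$. So
$\re s(\zeta)\leq1$ and $|w(s(\zeta))|\leq3\e/17<\frac12$. Moreover
$\re s(\zeta)\geq\frac12$ on the segment $[-i,i]$. Seen from the disc
$|a\zeta-\sigma|\leq3\sigma/4$, this segment has harmonic measure at least
$a/(8\pi\sigma)$ in the right half-plane. As $ma/\sigma=\sigma$, the
two-constants theorem gives $|H(s(\zeta))|\leq c_1\e^{-c_2\sigma}$ on that
disc. There $|1-\log(1+\zeta)|<\sigma/4$, so by Rouch\'e's theorem the image
of the disc covers $|s+\sigma|\leq\sigma/2$. On the latter disc,
$|w|+\e^{\re s}\leq\sigma\e^{-\sigma/2}$, and therefore
$|f_1|\leq\e^{-c_3\sigma}$. Cauchy's estimates at $-\sigma$ yield
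\begin{equation}\label{eq:mom}
\Big|\int_0^1t^j\e^{-\sigma t}\varphi_1(-t)\dd t\Big|
\leq j!\Big(\frac2\sigma\Big)^j\e^{-c_3\sigma}\leq\e^{-c_3\sigma},
\qquad 0\leq j\leq\sigma/2 .
\end{equation}

\emph{Step 3: $\lambda$ is small.} Let $1\leq n\leq\sigma/4$ and
$\psi(t)=\frac{\mathrm d^n}{\mathrm dt^n}\big[t^n(1-t)^n\e^{-\sigma t}\big]$.
This function is orthogonal on $[0,1]$ to the polynomials of degree less than
$n$, and hence to $\lambda\e^{-\alpha t}+\varphi_1(-t)$. It is
$\e^{-\sigma t}$ times a polynomial of degree $2n$, whose coefficients have
moduli summing to at most $2^n(\sigma+2n)^n\leq(3\sigma)^n$.
By~\eqref{eq:mom},
\[
|\lambda|\,\Big|\int_0^1\psi(t)\e^{-\alpha t}\dd t\Big|
\leq(3\sigma)^n\e^{-c_3\sigma}.
\]
Integrating by parts, and then keeping only $t\in[n/\sigma,2n/\sigma]$, we get
\[
\int_0^1\psi(t)\e^{-\alpha t}\dd t
=\alpha^n\int_0^1t^n(1-t)^n\e^{-(\sigma+\alpha)t}\dd t
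\geq\frac{\e^{-\alpha-2n}}\sigma\Big(\frac{\alpha n}{2\sigma}\Big)^n .
\]
Since $6\e^2\sigma^2/\alpha\leq2m$, it follows that
$|\lambda|\leq\sigma\e^{\alpha-c_3\sigma}(2m/n)^n$.

Choose $n=\lceil c_3\sigma/(4\log(m/a))\rceil$. For $m/a$ large enough, we
have $n\leq\sigma/4$, $2m/n\leq m/a$ and $n\log(m/a)\leq c_3\sigma/2$. Thus
$|\lambda|\leq\sigma\e^{\alpha-c_3\sigma/2}$. As $\sigma/\alpha$ is large, the
right-hand side of~\eqref{eq:cross} is positive, and $\bP_n\succ0$. The
matrices of lower order are principal submatrices of $\bP_n$. Since $a=hr/51$,
the proposition follows.\hfill$\square$

\end{document}
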